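# Supernilpotent congruences via permutation groups: short proofs of the Mayr–Szendrei theorems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mayr and Szendrei characterized the supernilpotent congruences of finite algebras in varieties omitting type 1. They also solved the subpower membership problem for algebras with a cube term and supernilpotent centralizers. We prove both theorems directly, using the transitive nilpotent permutation group carried by each block of a supernilpotent congruence. Its Sylow subgroups give the prime decomposition, and subpower membership becomes an orbit problem for Sims' algorithm.

## 1. Results and earlier work

The paper [MS] poses two problems and answers them with the following main theorems.

**Theorem A** ([MS, Theorem 4.2]). *Let $A$ be a finite algebra in a finite language that generates a variety omitting type 1. For a congruence $\alpha$ of $A$, the following are equivalent.*

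*(a) $\alpha$ is supernilpotent.*

*(b) Either $\alpha=0$, or $\alpha$ is nilpotent and there are congruences $\beta_1,\dots,\beta_\ell\le\alpha$, with $\ell>0$, such that*

1. *$\beta_1\wedge\dots\wedge\beta_\ell=0$;*
2. *$(\beta_1\wedge\dots\wedge\beta_{i-1})\circ\beta_i=\alpha$ for $1<i\le\ell$;*
3. *for each $i$ there is a prime $p_i$ such that every block of $\alpha/\beta_i$ has size a power of $p_i$.*

*In particular, supernilpotence of $\alpha$ is decidable.*

Let $\mathcal K$ be a finite set of finite algebras. The problem $\mathrm{SMP}(\mathcal K)$ takes $a_1,\dots,a_k,b\in A_1\times\dots\times A_n$, with all $A_i\in\mathcal K$, and asks whether $b$ lies in the subalgebra generated by $a_1,\dots,a_k$.

**Theorem B** ([MS, Theorem 5.9]). *Let $\mathcal K$ be a finite set of finite algebras in a variety with a cube term. Suppose that in every subdirectly irreducible $S\in\mathbb{HS}\mathcal K$ with abelian monolith, the centralizer of the monolith is supernilpotent. Then $\mathrm{SMP}(\mathcal K)\in\mathsf P$.*

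**The known proofs.** The simplest proofs I know are those of [MS]. They construct a functor that turns a congruence into an algebra, develop its preservation properties, and then apply substantial theorems about algebras.

- Theorem A is deduced from Kearnes' decomposition theorem [K, Theorem 3.14] and the higher commutator theory of Aichinger and Mudrinski [AM].
- Theorem B needs these results, two reductions of Bulatov, Mayr and Szendrei [BMS, Theorems 4.11 and 6.4], and Mayr's algorithm for nilpotent algebras of prime power order [M].

As reported in [MS], Idziak, Kawałek and Krzaczkowski also observed essentially the characterization of Theorem A for congruence modular varieties. Later work on subpower membership, such as [Ko, W], concerns other classes of algebras.

**What is new.** The proofs below use neither the functor nor any of the theorems just listed. To my knowledge, the following two steps are new.

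- **Lemma 3** derives the prime decomposition from one shear map on a product of two blocks.
- **Lemma 7** shows that a subalgebra meets a block in one orbit of a permutation group with polynomially many explicit generators. This replaces the functor, the prime decomposition and Mayr's algorithm together.

As a result, Theorem B no longer depends on the decomposition theory. It also no longer needs the finite language assumed in [MS].

**Borrowed ideas.** The other steps adapt known arguments and are proved here in full. Kearnes [K] related nilpotent twin groups to prime decompositions. Lemmas 1 and 2 follow [KS2], with products of blocks in place of neighborhoods. Lemmas 4 and 5 are blockwise versions of standard Maltsev calculations (see [FM, Chapter 7] and [AM, O]). The use of polynomial degree in Lemma 6 follows Aichinger [A]. Lemma 9 extracts what we need from the critical relation method of [KS1, BMS].

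The appendix, which the proofs do not use, covers the functor itself and the intermediate reduction of [MS].

## 2. Definitions and quoted facts

Let $\alpha$ be a congruence of $A$. Let $M_n\le A^{\{0,1\}^n}$ be generated by the maps that depend on at most one coordinate and have $\alpha$-related values. Its elements are called *$n$-cubes*. Each cube takes its values in one $\alpha$-block. Reflecting a cube, or restricting it to a face, gives a cube.

The congruence $\alpha$ is *$c$-supernilpotent* if every $X\in M_{c+1}$ satisfies
$$X(\varepsilon,0)=X(\varepsilon,1)\ \text{ for all }\varepsilon\ne\mathbf 1\quad\Longrightarrow\quad X(\mathbf 1,0)=X(\mathbf 1,1). \tag{1}$$
Restricting to a face shows that it is then also $(c+1)$-supernilpotent.

Let $M(\alpha,\beta)\le A^{2\times2}$ be generated by the matrices $\left[\begin{smallmatrix}a&a\\b&b\end{smallmatrix}\right]$ with $a\mathrel\alpha b$ and $\left[\begin{smallmatrix}u&v\\u&v\end{smallmatrix}\right]$ with $u\mathrel\beta v$. The commutator $[\alpha,\beta]$ is the least congruence that contains the second row of a matrix in $M(\alpha,\beta)$ whenever it contains the first. Using columns instead gives $[\beta,\alpha]$.

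The congruence $\alpha$ is *nilpotent* if the series $\alpha,[\alpha,\alpha],[\alpha,[\alpha,\alpha]],\dots$ reaches $0$. Bracketing on either side implies solvability, and Lemma 4 will show that the side is irrelevant here.

We quote five general facts. None of them concerns supernilpotence.

**(F1)** A congruence of a finite algebra is solvable if it contains no *2-snag*. A 2-snag is a pair $a\ne b$ such that some binary polynomial restricts to a semilattice operation on $\{a,b\}$ [HM, Theorem 7.2].

**(F2)** A locally finite variety omitting type 1 has a term $d$ such that $d(x,y,y)=x=d(y,y,x)$ whenever $(x,y)$ lies in a solvable congruence of a finite member [HM, Theorem 7.12]. See [BKS] for a simple proof.

**(F3)** A variety with an $e$-cube term, $e\ge2$, is congruence modular and has a term $P$ of arity $e+3$ satisfying
$$P(x,x,y;\,z,y,\dots,y)=y,\qquad P(y,x,x;\,y,\dots,z,\dots,y)=y.$$
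In the second identity, $z$ may occupy any of the positions $2,\dots,e$ after the semicolon ([KS1]; see also [BMS, §2.2]). Locally finite modular varieties omit type 1 [HM, Theorem 8.5].

**(F4)** In a congruence modular variety, $[\gamma,\nu]\le\gamma\wedge\nu$ and $[(\gamma\vee\eta)/\eta,(\nu\vee\eta)/\eta]=([\gamma,\nu]\vee\eta)/\eta$ [FM, Chapter 4].

**(F5)** Given generators of a permutation group and two tuples of points, one can decide in polynomial time whether a group element maps the first tuple to the second. This is Sims' algorithm, applied to the chain of pointwise stabilizers of the first tuple [FHL].

**Lemma 1.** *Let $\alpha$ be a $c$-supernilpotent congruence of a finite algebra. A cube of dimension greater than $c$ that is constant off one vertex is constant. Moreover, $\alpha$ is solvable.*

*Proof.* Reflect the exceptional vertex to $\mathbf 1$ and apply (1). A 2-snag $(a,b)\in\alpha$ would give a nonconstant cube of this kind, namely $x_1\wedge\dots\wedge x_{c+1}$ with $x_i\in\{a,b\}$. So (F1) applies. ∎

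Call $\alpha$ *Maltsev* if some term $d$ satisfies the identities of (F2) on every $\alpha$-block. In the settings of both theorems, every nilpotent or supernilpotent congruence is Maltsev.

Every reflexive compatible relation contained in a Maltsev congruence is a congruence. Indeed, applying $d$ to $(x,x),(x,y),(y,y)$ gives symmetry, and applying it to $(x,y),(y,y),(y,z)$ gives transitivity.

## 3. The prime decomposition

In this section, $\alpha$ is a $c$-supernilpotent Maltsev congruence of a finite algebra $A$.

Let $\Omega\subseteq A^s$ be a product of $\alpha$-blocks; we only need $s\le2$. A *polynomial map* is a tuple of polynomials. A *twin* on $\Omega$ is a map $g(x)=t(x,\mathbf b)$, where $t$ is a polynomial map and $t(x,\mathbf a)=x$ on $\Omega$ for some tuple $\mathbf a\mathrel\alpha\mathbf b$. Twins map $\Omega$ into itself and form a monoid $T(\Omega)$.

**Lemma 2.** *$T(\Omega)$ is a transitive nilpotent permutation group. It is normalized by every polynomial map that permutes $\Omega$.*

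*Proof.* Suppose $Y\colon\{0,1\}^n\to\Omega$ is a cube in each coordinate and $g$ is a twin. Then $\varepsilon\mapsto g^{\varepsilon_i}(Y(\varepsilon))$ is also a cube in each coordinate, since it equals $t(Y(\varepsilon),\mathbf a)$ or $t(Y(\varepsilon),\mathbf b)$ according to $\varepsilon_i$. So, for $u\in\Omega$, Lemma 1 applies to
$$g^{\varepsilon_1}\cdots g^{\varepsilon_{c+1}}(u)\qquad\text{and}\qquad[g_1^{\varepsilon_1},\dots,g_{c+1}^{\varepsilon_{c+1}}](u).$$

If $g$ is idempotent, the first map equals $g(u)$ off $\mathbf 0$, so $g(u)=u$. A finite monoid whose only idempotent is the identity is a group.

The second map, an iterated group commutator, is therefore defined. It equals $u$ off $\mathbf 1$, hence everywhere. So the group is nilpotent.

The twin $x\mapsto d(x,u,v)$ sends $u$ to $v$, which gives transitivity. Finally, if a polynomial map $\sigma$ permutes $\Omega$, then $\sigma^{-1}$ is a power of $\sigma$. Hence $\sigma(t(\sigma^{-1}x,\mathbf b))$ is again a twin. ∎

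The group $G=T(\Omega)$ and a point stabilizer $H$ are the direct products of their Sylow subgroups. Thus
$$\Omega\cong\prod_p G_p/H_p. \tag{2}$$
Let $\beta_p(\Omega)$ be the kernel of the projection to $G_p/H_p$. Its classes are the orbits of the characteristic subgroup consisting of all elements of order prime to $p$. By Lemma 2, polynomial permutations of $\Omega$ preserve $\beta_p(\Omega)$. The size of each class is the largest divisor of $|\Omega|$ prime to $p$.

**Lemma 3.** *The union $\beta_p$ of the relations $\beta_p(E)$, over all $\alpha$-blocks $E$, is a congruence.*

*Proof.* It suffices to show that a unary polynomial $f$ with $f(E)\subseteq E'$ maps $\beta_p(E)$ into $\beta_p(E')$.

Since $T(E)\times T(E')\le T(E\times E')$, the product relation $\beta_p(E)\times\beta_p(E')$ is contained in $\beta_p(E\times E')$. Their classes have the same size, so the two relations are equal.

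Fix $o\in E'$ and consider the shear
$$\sigma(x,y)=\bigl(x,\ d(y,o,f(x))\bigr).$$
For fixed $x$, its second coordinate is a twin on $E'$, hence a bijection. So $\sigma$ permutes $E\times E'$ and therefore preserves $\beta_p(E)\times\beta_p(E')$. Since $\sigma(x,o)=(x,f(x))$, the claim follows. ∎

If $\alpha\ne0$, let $p_1,\dots,p_\ell$ be the primes that divide the size of some block. On each block, $\beta_{p_1},\dots,\beta_{p_\ell}$ are the projection kernels of (2). They therefore satisfy conditions 1–3 of Theorem A.

## 4. Nilpotence and the converse

**Lemma 4.** *Let $\alpha$ be Maltsev and $\beta\le\alpha$. For $\left[\begin{smallmatrix}x&y\\z&w\end{smallmatrix}\right]\in M(\alpha,\beta)$, put $v=d(y,x,z)$. Then $\left[\begin{smallmatrix}v&v\\v&w\end{smallmatrix}\right]\in M(\alpha,\beta)$. The pairs $(v,w)$ obtained in this way generate both $[\alpha,\beta]$ and $[\beta,\alpha]$.*

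*Proof.* We have $v\mathrel\beta z$, and
$$d\left(\begin{bmatrix}x&y\\z&w\end{bmatrix},\begin{bmatrix}x&x\\z&z\end{bmatrix},\begin{bmatrix}z&z\\z&z\end{bmatrix}\right)=\begin{bmatrix}z&v\\z&w\end{bmatrix},$$
$$d\left(\begin{bmatrix}z&v\\z&w\end{bmatrix},\begin{bmatrix}z&v\\z&v\end{bmatrix},\begin{bmatrix}v&v\\v&v\end{bmatrix}\right)=\begin{bmatrix}v&v\\v&w\end{bmatrix}.$$
So both commutators contain $(v,w)$. Conversely, modulo all these pairs we have $w\equiv d(y,x,z)$. Then $x\equiv y$ implies $z\equiv w$, and $x\equiv z$ implies $y\equiv w$. ∎

**Proof of (a)⇒(b).** By §3, only nilpotence remains. Let $\gamma_n$ consist of the pairs $(x,y)$ such that $(x,\dots,x,y)$, with $y$ at the vertex $\mathbf 1$, is an $n$-cube. This relation is reflexive, compatible and contained in $\alpha$, so it is a congruence. We have $\gamma_1=\alpha$, and $\gamma_{c+1}=0$ by Lemma 1.

The homomorphism
$$\begin{bmatrix}x&y\\z&w\end{bmatrix}\longmapsto(x,\dots,x,y\mid z,\dots,z,w)$$
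sends the generators of $M(\alpha,\gamma_n)$, and hence all its elements, into $M_{n+1}$. Applying it to the matrices $\left[\begin{smallmatrix}v&v\\v&w\end{smallmatrix}\right]$ of Lemma 4 gives $[\alpha,\gamma_n]\le\gamma_{n+1}$. ∎

For the converse we need two more consequences of Lemma 4, for a Maltsev congruence $\alpha$.

First, *nilpotence passes from $\alpha$ to $\alpha/\theta$ for $\theta\le\alpha$*. Indeed, the image $\bar\beta$ in $A/\theta$ of any congruence $\beta\le\alpha$ is reflexive and compatible, hence a congruence. Also, $M(\bar\alpha,\bar\beta)$ is the image of $M(\alpha,\beta)$. By Lemma 4, $[\bar\alpha,\bar\beta]$ lies in the image of $[\alpha,\beta]$.

Second, if $\mu\le\alpha$ and $[\alpha,\mu]=0$, then every polynomial $t$ satisfies
$$t(d(\mathbf x,\mathbf y,\mathbf z))=d(t(\mathbf x),t(\mathbf y),t(\mathbf z))\qquad\text{for tuples }\mathbf x\mathrel\mu\mathbf y\mathrel\alpha\mathbf z. \tag{3}$$
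To see this, apply $t$ to the matrices
$$\begin{bmatrix}y_i&x_i\\z_i&d(x_i,y_i,z_i)\end{bmatrix}=d\left(\begin{bmatrix}y_i&x_i\\y_i&x_i\end{bmatrix},\begin{bmatrix}y_i&y_i\\y_i&y_i\end{bmatrix},\begin{bmatrix}y_i&y_i\\z_i&z_i\end{bmatrix}\right)\in M(\alpha,\mu).$$
By Lemma 4, the resulting matrix has $w=v$, which is (3).

**Lemma 5.** *Let $\alpha$ be a Maltsev congruence of a finite algebra, with blocks of $p$-power size. Let $\mu\le\alpha$ be a minimal nonzero congruence with $[\alpha,\mu]=0$. For each $\alpha$-block $E$ there are an $\mathbb F_p$-space $V_E$ and a map $\lambda\colon E\to V_E$, bijective on every $\mu$-class in $E$, with the following property. On each product of blocks, every polynomial $f$ satisfies*
$$\lambda f(x_1,\dots,x_r)=L(\lambda x_1,\dots,\lambda x_r)+\varphi(x_1/\mu,\dots,x_r/\mu)$$
*for some linear map $L$ and some function $\varphi$.*

*Proof.* Fix a point $o$ in each block $E$, and put $V_E=o/\mu$. By (3), the Maltsev operation $d$ commutes with itself on $V_E$. As usual, this makes $u+v=d(u,o,v)$ an abelian group operation with zero $o$. For $x\mathrel\mu y$ in $E$, write $x-y=d(x,y,o)\in V_E$.

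For $x\mathrel\mu y$ and $z,z'$ in $E$, equation (3) with $t=d$ gives
$$d(d(x,y,z),z,z')=d\bigl(d(x,y,z),d(y,y,z),d(y,y,z')\bigr)=d(x,y,z'). \tag{4}$$
So $x\mapsto x-y$ is a bijection $y/\mu\to V_E$, with inverse $v\mapsto d(v,o,y)$. In particular, $|V_E|$ divides $|E|$. Similarly, for $x\mathrel\mu y\mathrel\mu z$,
$$(x-y)+(y-z)=d\bigl(d(x,y,o),d(y,y,o),d(y,z,o)\bigr)=x-z. \tag{5}$$

Let $f$ map $E_1\times\dots\times E_r$ into $E$, and let $\mathbf o$ be the tuple of base points of the $E_i$. By (3), the polynomial $L(\mathbf v)=d(f(\mathbf v),f(\mathbf o),o)$ is an additive map $\prod V_{E_i}\to V_E$. For $\mathbf x\mathrel\mu\mathbf y$, equations (3) and (4) give
$$L(\mathbf x-\mathbf y)=d\bigl(d(f(\mathbf x),f(\mathbf y),f(\mathbf o)),f(\mathbf o),o\bigr)=f(\mathbf x)-f(\mathbf y). \tag{6}$$

By (5) and (6), the relation $\{(x,y)\in\mu: p(x-y)=0\}$ is a congruence. It is nonzero, because some $V_E$ is a nontrivial $p$-group. So it equals $\mu$, and every $V_E$ is an $\mathbb F_p$-space.

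Choose a representative $\bar x$ of each class $x/\mu$, and put $\lambda x=x-\bar x$. By (5) and (6), $\lambda f(\mathbf x)=L(\lambda\mathbf x)+\lambda f(\bar{\mathbf x})$. ∎

Every function from $\{0,1\}^n$ to an $\mathbb F_p$-space is given by a unique multilinear polynomial, and so has a *degree*. Write $[X=a]$ for the $\mathbb F_p$-valued indicator function of $\{\varepsilon: X(\varepsilon)=a\}$.

**Lemma 6.** *Let $A$ be finite, with basic operations of arity at most $r$, where $r\ge1$. Let $\alpha$ be a nilpotent Maltsev congruence with blocks of $p$-power size. Then $[X=a]$ has degree at most $(r|A|)^{|A|}$ for every cube $X$ and every $a\in A$.*

*Proof.* We use induction on $|A|$. If $\alpha=0$, all cubes are constant. Otherwise, take a minimal nonzero congruence $\mu$ below the last nonzero term of the lower central series, and apply Lemma 5. The congruence $\alpha/\mu$ is nilpotent, with blocks of the $p$-power sizes $|E|/|V_E|$. So all indicators $[X/\mu=a/\mu]$ have degree at most $D=(r|A|)^{|A|-1}$.

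We claim that $\deg(\lambda\circ X)\le rD$ for all $X\in M_n$. For the generators, the degree is at most $1$. The formula of Lemma 5 shows that basic operations preserve the bound. The map $L$ does not raise degrees, and the $\varphi$-term is a linear combination of products of at most $r$ indicators of degree at most $D$.

We may assume that $a$ lies in the block $E$ containing the values of $X$. In coordinates on $V_E\cong\mathbb F_p^s$,
$$[X=a]=[X/\mu=a/\mu]\cdot\prod_{j=1}^s\bigl(1-(\lambda X-\lambda a)_j^{p-1}\bigr).$$
Since $s(p-1)\le p^s-1\le|A|-1$, the degree is at most $D+(|A|-1)rD\le r|A|D$. ∎

**Proof of (b)⇒(a).** Assume $\alpha\ne0$. Let $r\ge1$ bound the arities, put $c=(r|A|)^{|A|}$, and let $X\in M_{c+1}$ satisfy the premise of (1).

Fix $i$ and put $Y=X/\beta_i$. By Lemma 6, applied to $\alpha/\beta_i$, the function $h=[Y=Y(\mathbf 1,0)]$ has degree at most $c$. Each of its monomials omits a variable, so
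$$\sum_{\varepsilon\in\{0,1\}^{c+1}}(-1)^{|\varepsilon|}h(\varepsilon)=0.$$
By the premise of (1), all terms cancel in pairs except those at $(\mathbf 1,0)$ and $(\mathbf 1,1)$. Hence $h(\mathbf 1,1)=h(\mathbf 1,0)=1$, that is, $X(\mathbf 1,1)\mathrel{\beta_i}X(\mathbf 1,0)$. Since $\bigwedge_i\beta_i=0$, the conclusion of (1) holds. ∎

This completes the proof of Theorem A.

## 5. Subalgebras as orbits

Of the lemmas above, the proof of Theorem B uses only Lemmas 1 and 2.

**Lemma 7.** *Let $\alpha$ be a $c$-supernilpotent Maltsev congruence of a finite algebra. Let $B$ be the subalgebra generated by elements $a_1,\dots,a_k$ that lie in at most $m$ blocks, and let $E$ be a block meeting $B$. Let $G$ be the group generated by all permutations of $E$ of the form*
$$x\mapsto t(x,a_{i_1},\dots,a_{i_{m+c}}),\qquad t\text{ a term}.$$
*Then $B\cap E$ is an orbit of $G$. It contains an element of the form $t(a_{i_1},\dots,a_{i_m})$ with $t$ a term.*

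*Proof.* Clearly $G$ preserves $B\cap E$. Choose one generator from each block that contains a generator, and let $\bar a_i$ be the one chosen in the block of $a_i$. For $W\subseteq\{1,\dots,k\}$, let $\mathbf a^W$ have $i$-th entry $a_i$ if $i\in W$, and $\bar a_i$ otherwise.

Take an element $s(\mathbf a)\in B\cap E$, where $s$ is a term. All the elements $s(\mathbf a^W)$ lie in $E$, so the maps
$$g_W(x)=d\bigl(x,\ s(\bar{\mathbf a}),\ s(\mathbf a^W)\bigr)$$
are twins. By Lemma 2, they permute $E$.

We prove that $g_U\in G$ by induction on $|U|$. If $|U|\le c$, then $g_U$ is one of the generators of $G$. Otherwise, renumber so that $U=\{1,\dots,n\}$ with $n>c$. For $W\subseteq U$, define iterated differences
$$h_0(W)=g_W,\qquad h_j(W)=h_{j-1}(W)\,h_{j-1}(W\setminus\{j\})^{-1}.$$
Induction on $j$ gives two facts.

- (i) $h_j(W)$ is the identity unless $\{1,\dots,j\}\subseteq W$.
- (ii) $h_j(W)$ is $g_W$ times a product of factors $g_{W\setminus Z}^{\pm1}$ with $\emptyset\ne Z\subseteq U$. The sequence of sets $Z$ and signs does not depend on $W$.

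In (ii), replace each exponent $-1$ by $|T(E)|-1$, and identify subsets of $U$ with vertices of $\{0,1\}^n$. For $u\in E$, the map $W\mapsto h_n(W)(u)$ is then a fixed polynomial applied to the maps $W\mapsto(\mathbf a^{W\setminus Z})_i$. These maps are generators of $M_n$, so the result is an $n$-cube.

By (i), this cube equals $u$ off the vertex $U$. By Lemma 1 it is constant, so $h_n(U)$ is the identity. Now (ii) and the induction hypothesis give $g_U\in G$.

In particular, $g_{\{1,\dots,k\}}$ belongs to $G$, and it sends $s(\bar{\mathbf a})$ to $s(\mathbf a)$. If $s'(\mathbf a)$ is another element of $B\cap E$, then the twin $x\mapsto d(x,s(\bar{\mathbf a}),s'(\bar{\mathbf a}))$ is a generator of $G$ that sends $s(\bar{\mathbf a})$ to $s'(\bar{\mathbf a})$. So $B\cap E$ is a single orbit. Its element $s(\bar{\mathbf a})$ has the required form. ∎

**Corollary 8.** *Fix $c$, $m$, and a finite set of finite algebras that generates a variety omitting type 1. Subpower membership is decidable in polynomial time on the following instances: each factor $S_j$ comes with a $c$-supernilpotent congruence $\rho_j$, and the generators lie in at most $m$ blocks of $\alpha=\prod_j\rho_j$.*

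*Proof.* Condition (1) can be checked coordinatewise, so $\alpha$ is $c$-supernilpotent and hence Maltsev. Let $E=\prod_jE_j$ be the block of $b$. The variety is locally finite, so up to equivalence there is a fixed finite list of terms of arity at most $m+c+1$.

Compute the $O(k^m)$ elements $t(a_{i_1},\dots,a_{i_m})$. If none lies in $E$, reject, as Lemma 7 permits. Otherwise, let $o$ be one that does.

There are $O(k^{m+c})$ maps $t(x,a_{i_1},\dots,a_{i_{m+c}})$. Each acts coordinatewise, so it permutes $E$ exactly when it permutes every $E_j$. We thus obtain generators for $G$ as a permutation group on the disjoint union of the $E_j$, which has $O(n)$ points.

By Lemma 7, $b$ lies in the generated subalgebra if and only if some element of $G$ sends $(o_1,\dots,o_n)$ to $(b_1,\dots,b_n)$. Apply (F5). ∎

## 6. Proof of Theorem B

For a subdirectly irreducible algebra $S$, let $\rho_S$ denote the centralizer of its monolith.

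**Lemma 9.** *Let $B\le A_1\times\dots\times A_n$ be a subdirect product of finite algebras in a variety with an $e$-cube term. Suppose that $b\notin B$, but $b|_J\in B|_J$ whenever $|J|<e$. Then there are a set $I$ of coordinates and subdirectly irreducible quotients $S_i$ of $A_i$, for $i\in I$, such that:*

- *the image of $b$ in $\prod_{i\in I}S_i$ lies outside the image of $B$;*
- *the maps $B\to S_i/\rho_{S_i}$, for $i\in I$, all have the same kernel.*

*Proof.* Choose a maximal tuple of congruences $(\sigma_i)$ such that the image of $b$ in $\prod_i A_i/\sigma_i$ lies outside the image of $B$. Put $S_i=A_i/\sigma_i$ and delete the trivial factors. By hypothesis, at least $e$ factors remain. Number them $1,2,\dots$, and keep the name $b$ for the image of $b$.

Let $R\le\prod_iS_i$ be maximal among the subalgebras that contain the image of $B$ and omit $b$. Maximality of $(\sigma_i)$ gives:

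> $(*)$ For every $i$ and every nonzero congruence $\theta$ of $S_i$, some tuple in $R$ agrees with $b$ outside coordinate $i$ and is $\theta$-related to $b$ in coordinate $i$.

In particular, for each $i$ there is a tuple $b^{(i)}\in R$ that differs from $b$ exactly at $i$.

*Step 1: no two tuples of $R$ differ in exactly one coordinate.* By symmetry, consider coordinate $1$, and write $b=(b_1,b')$. We first show that
$$(x,u),\ (y,u),\ (y,b')\in R\quad\Longrightarrow\quad(x,b')\in R. \tag{7}$$
Suppose this fails. By maximality of $R$, some unary polynomial with parameters in $R$ sends $(x,b')$ to $b$. This polynomial preserves $R$ and acts coordinatewise. After applying it to the three given tuples, we may assume $x=b_1$. Then (F3) gives
$$b=P\bigl((y,b'),(y,u),(b_1,u);\ b^{(1)},\dots,b^{(e)}\bigr)\in R,$$
a contradiction.

Let $\theta$ be the transitive closure of $\{(x,y):(x,u),(y,u)\in R\text{ for some }u\}$. It is a congruence of $S_1$, because $R$ is subdirect. By (7), the set $\{x:(x,b')\in R\}$ is a union of $\theta$-blocks. This set omits $b_1$, so $(*)$ forces $\theta=0$.

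*Step 2: each $S_i$ is subdirectly irreducible.* By Step 1, the tuple in $(*)$ is always $b^{(i)}$. So every nonzero congruence of $S_i$ contains the pair $(b^{(i)}_i,b_i)$, which therefore generates a monolith $\mu_i$.

*Step 3: the kernels agree.* Let $\eta_i$ and $\kappa_i$ be the kernels of $R\to S_i$ and $R\to S_i/\rho_{S_i}$. For $i\ne j$, let $\nu$ be the congruence of $R$ generated by $(b^{(i)},b^{(j)})$.

Tuples related by $\nu$ agree outside $\{i,j\}$, so $\nu\wedge\eta_i=0$ by Step 1. By Step 2, $(\nu\vee\eta_i)/\eta_i$ corresponds to $\mu_i$. For every congruence $\gamma$ of $R$, (F4) now gives
$$\gamma\le\kappa_i\iff[\gamma,\nu]\le\eta_i\iff[\gamma,\nu]=0.$$
The last condition is symmetric in $i$ and $j$, so $\kappa_i=\kappa_j$. ∎

**The algorithm.** Let $B$ be the subalgebra generated by $a_1,\dots,a_k$. Projections of $B$ to boundedly many coordinates can be read from a fixed finite table, indexed by the set of projected generators.

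1. Reject unless $b|_J\in B|_J$ for all $|J|<e$. Replace each $A_i$ by $B|_{\{i\}}$.
2. List the $O(n)$ pairs $(i,\sigma)$ for which $S=A_i/\sigma$ is subdirectly irreducible. Sort them into classes according to the kernel of $B\to S/\rho_S$. Comparing two kernels requires only a projection of $B$ to at most two coordinates.
3. For each class, map $B$ and $b$ to the product of the algebras $S$ in that class, and test membership there. Accept if all these tests succeed.

If $b\in B$, all tests succeed. If $b\notin B$ and step 1 does not reject, then the quotients given by Lemma 9 lie in one class, and the test for that class fails.

It remains to carry out step 3 in polynomial time. Every $\rho_S$ is supernilpotent: this is the hypothesis when the monolith is abelian, and otherwise $\rho_S=0$. Only finitely many algebras $S$ occur, so one $c$ works for all of them.

Within a class the kernels agree, so the image of $B$ meets at most $m=\max_{A\in\mathcal K}|A|$ blocks of $\prod\rho_S$. By (F3), Corollary 8 applies. This proves Theorem B. ∎

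## Appendix. The construction of [MS]

For completeness, we verify the properties of the construction announced in the abstract of [MS], and the reduction stated in terms of it. The arguments condense those of [MS], and no novelty is claimed for them.

Replace nullary operations by unary ones. Let $\chi\colon A\to\mathbf I$ be a surjective homomorphism, where $\mathbf I$ has universe $\{1,\dots,m\}$. Put $\alpha=\ker\chi$ and $D_i=\chi^{-1}(i)$.

The algebra $C=C(A,\chi)$ has universe $\prod_iD_i$; superscripts denote entries. One of its operations is the diagonal $(x_1,\dots,x_m)\mapsto(x_1^1,\dots,x_m^m)$. For each basic operation $f$ and indices $i_1,\dots,i_r$, it also has the operation that replaces entry $f(i_1,\dots,i_r)$ of $x_1$ by $f(x_1^{i_1},\dots,x_r^{i_r})$.

**Terms and polynomials.** *A map $C^k\to C$ is a term operation if and only if each of its entries is a term of $A$ in the $mk$ entries of the arguments. The same holds for polynomials.*

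Necessity follows by composition. Conversely, by induction on terms, a term with values in $D_i$ is the $i$-th entry of a term of $C$. The diagonal assembles $m$ such terms. This translation depends only on $\mathbf I$. The same argument works with constants.

**Idempotent Maltsev conditions.** An idempotent term of $A$, applied entrywise, is a term operation of $C$. This assignment preserves identities.

**Congruences.** For $\beta\le\alpha$, the entrywise relation $\beta^C$ is a congruence of $C$. Conversely, the diagonal forces every congruence of $C$ to be a product of equivalence relations on the $D_i$. The other operations force their union to be a congruence of $A$. So $\beta\mapsto\beta^C$ is an isomorphism from the interval $[0,\alpha]$ onto $\operatorname{Con}C$.

**Higher commutators.** Define $(\beta_1,\dots,\beta_n)$-cubes as in §2, using $\beta_j\le\alpha$ in direction $j$. By the description of polynomials, a $(\beta_1^C,\dots,\beta_n^C)$-cube is exactly an $m$-tuple of $(\beta_1,\dots,\beta_n)$-cubes with values in $D_1,\dots,D_m$. Every such cube of $A$ occurs in a tuple whose other members are constant. So, for $\delta\le\alpha$, the term condition holds modulo $\delta$ if and only if it holds modulo $\delta^C$. Hence commutators correspond.

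**Types.** Let $\delta\prec\theta\le\alpha$ in a finite algebra $A$. Let $U=g(A)$ be a minimal set, with $g$ an idempotent polynomial, and let $N\subseteq U$ be a trace, say with $N\subseteq D_1$. Then $g(D_1)=U\cap D_1$.

For fixed $u_i\in D_i$, the set $U'=(U\cap D_1)\times\{u_2\}\times\dots\times\{u_m\}$ is the image of an idempotent polynomial of $C$, and $C|_{U'}$ is a copy of $A|_{U\cap D_1}$. A unary polynomial of the latter that does not collapse $\theta$ into $\delta$ is the restriction of some $gf$, which permutes $U$ by minimality.

Thus $U'$ is a minimal set for $(\delta^C,\theta^C)$, and the copy of $N$ is a trace with the same induced algebra. So types and characteristics agree.

**Reduction to central monoliths.** Suppose $\mathcal K$ has an $e$-cube term, and put $e'=\max(e,3)$. Theorem 5.7 of [MS] reduces $\mathrm{SMP}(\mathcal K)$ to subdirect instances that have at least $e'$ coordinates and are positive on every set of fewer than $e'$ coordinates. The factors are algebras $C(S,\chi)$ with $\ker\chi=\rho_S$, where the $S\in\mathbb{HS}\mathcal K$ are similar subdirectly irreducible algebras with abelian monoliths. By the properties above, these factors have an $e$-cube term and central monoliths. Similarity gives the monoliths a common characteristic.

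To obtain this reduction, run §6 with $e'$ in place of $e$. In Step 3 of Lemma 9, a third coordinate $l$ gives $\nu\le\eta_l\le\kappa_i$, so $\mu_i$ is abelian. Both monolith intervals transpose down to $[0,\nu]$, so $S_i$ and $S_j$ are similar [FM, Theorem 10.8]. We may therefore discard the algebras with nonabelian monoliths and split each class by similarity. Classes with fewer than $e'$ members pass by step 1.

For a remaining class, write $B$ and $b$ for their images. Choose surjections $\chi_j\colon S_j\to\mathbf I$, with kernels $\rho_{S_j}$, that agree on $B$. By step 1, they also agree on $b$.

An element of $\prod_jC(S_j,\chi_j)$ consists of $m$ tuples in $\prod_jS_j$, one over each element of $\mathbf I$. By applying terms to at most $m$ generators, find one element of $B$ over each element of $\mathbf I$. Use these to pad $a_1,\dots,a_k,b$.

By the description of terms, the padded generators generate exactly the elements whose $m$ tuples all lie in $B$. So the new instance is subdirect, and it has the same answer as the old one on every set of coordinates. This is the required reduction.
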